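\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\title{The Klartag--Kozma theorem\\ by two applications of Jensen's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Klartag and Kozma proved that a Gaussian random polytope in $\R^n$, symmetric
or not, has bounded isotropic constant with probability at least $1-Ce^{-cn}$.
We give a short proof that treats both models and every number of vertices at
once. The main point is a lower bound for the volume. We split the points into
$n$ blocks and estimate the mixed volume of the blocks, one block at a time, by
Jensen's inequality. No nets, inscribed balls, random matrix estimates or
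optimal transport are needed.
\end{abstract}

\section{Introduction}

The isotropic constant $L_P$ of a convex body $P\subset\R^n$ is defined by
\begin{equation}\label{eq:def}
 nL_P^2=\inf_U\ \frac1{\vol(P)^{1+2/n}}\int_P|Ux|^2\,dx ,
\end{equation}
where $U$ runs over the volume-preserving affine maps. We prove the main
theorem of Klartag and Kozma \cite[Theorem 1.1]{KK} in full, with explicit
constants.

\begin{theorem}
Let $N\ge n\ge1$, let $G_0,\dots,G_N$ be independent standard Gaussian vectors
in $\R^n$, and put
\[
 \mathcal K=\conv\{G_0,\dots,G_N\},\qquad
 \mathcal T=\conv\{\pm G_1,\dots,\pm G_N\}.
\]
With probability greater than $1-4\cdot2^{-n}$, both $L_{\mathcal K}$ and
$L_{\mathcal T}$ are less than $182$.
\end{theorem}

\paragraph{Previous results.}
Two routes to this theorem are known.

The first is that of \cite{KK}, which bounds the second moment from above and
the volume from below. The upper bound uses Bernstein's inequality several
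times, a union bound over facets, and polar integration. The lower bound has
three parts. For $N\ge2n$ it quotes the theorem that $\mathcal T$ typically
contains a ball of radius $c\sqrt{\log(2N/n)}$ \cite{Gluskin,LPRT}. For $N<2n$
it estimates a Gaussian determinant. A further determinant argument and the
Rogers--Shephard inequality then pass from $\mathcal T$ to $\mathcal K$. The
method was adapted to other distributions in, for example, \cite{AG,DGG,PTT}.
Paouris and Pivovarov \cite{PP} proved small-ball estimates for
$\vol(\mathcal T)$. Kur and Pathak \cite{KP} showed that, for large $N/n$,
$L_{\mathcal T}$ is typically close to the isotropic constant of the ball.

The second route is the general slicing theorem, $L_P\le C$ for every convex
body, proved by Klartag and Lehec \cite{KL} using a bound of Guan \cite{Guan}.
Further proofs appear in \cite{Biz,Bra,KL2,KM}, and the sharp bound is
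announced in \cite{OAI}. The simplest of these proofs known to me is that of
Kipp and Milman \cite{KM}, who obtain $L_P<\sqrt2/e$. It uses the Brenier map,
Caffarelli's regularity and contraction theorems, the twice differentiated
Monge--Amp\`ere equation, and the Gaussian Poincar\'e inequality, together with
truncation and approximation arguments.

\paragraph{What is new.}
The contribution is the proof; the statement is known, and the slicing theorem
is stronger. The new step is the proof of Lemma~\ref{lem:vol}. It replaces all
three parts of the volume estimate of \cite{KK}, including the quoted
inscribed-ball theorem, by one induction whose only probabilistic input is the
one-dimensional Lemma~\ref{lem:max}. To my knowledge this argument has not
appeared before. The use of independence inside a multilinear volume functional
is in the spirit of Vitale's formula for random determinants \cite{Vitale}.

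Lemma~\ref{lem:mom} keeps the idea of \cite{KK} of taking a union bound over
simplices. Here Jensen's inequality replaces Bernstein's, and full-dimensional
simplices (compare \cite{ABBW}) remove the polar integration.

\paragraph{The one quoted result.}
We use the existence of mixed volumes and mixed area measures
\cite[Section 5.1]{Schneider}, a classical fact that involves no estimate.
Write $h_A(\theta)=\max_{x\in A}\langle x,\theta\rangle$. There is a
continuous, nonnegative, symmetric function $V(A_1,\dots,A_n)$ of $n$ nonempty
compact convex sets in $\R^n$, with $V(A,\dots,A)=\vol(A)$, which has the
following property. If all arguments but one are fixed, then
\begin{equation}\label{eq:mixed}
 V(\dots,A,\dots)=\int_{S^{n-1}}h_A\,d\mu
\end{equation}
for a finite nonnegative measure $\mu$ that depends only on the fixed
arguments. In particular, $V$ is monotone under inclusion in each argument.

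\section{Proof}

Let $P$ be either $\mathcal K$ or $\mathcal T$. Almost surely $P$ has nonempty
interior. Put
\[
 m=\lfloor N/n\rfloor,\qquad H=1+\frac12+\dots+\frac1m,
\]
so that $H\ge1$ and $N/n<m+1\le e^H$.

\begin{lemma}\label{lem:max}
Let $g_1,\dots,g_m$ be independent standard normal variables, let $a\in\R$, and
put $M=\max_j|g_j-a|$. Then $\E M^{-1/2}\le2H^{-1/4}$.
\end{lemma}

\begin{proof}
Fix $t>0$ and let $u=\Prob(|g_1-a|\le t)^2$. An interval of given length has
the largest Gaussian measure when it is centered, so
\[
 u\le\Prob(|g_1|\le t)^2\le1-e^{-t^2}.
\]
The second inequality holds because the square $[-t,t]^2$ lies in the disc of
radius $\sqrt2\,t$, whose Gaussian measure is $1-e^{-t^2}$. Hence
\[
 t^2\ge-\log(1-u)=\sum_{k\ge1}\frac{u^k}k\ge Hu^m=H\,\Prob(M\le t)^2 .
\]
Thus $\Prob(M\le t)\le t/\sqrt H$, that is, $M/\sqrt H$ stochastically
dominates a uniform variable on $[0,1]$. Therefore
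$\E(M/\sqrt H)^{-1/2}\le\int_0^1s^{-1/2}\,ds=2$.
\end{proof}

\begin{lemma}\label{lem:vol}
With probability at least $1-2^{-n}$, we have
$\vol(P)^{1/n}>\frac1{32}\sqrt{H/n}$.
\end{lemma}

\begin{proof}
Let $z=G_0$ if $P=\mathcal K$, and $z=0$ if $P=\mathcal T$, so that $z\in P$.
We condition on $G_0$ throughout. Then the $n$ sets
\[
 A_i=\conv\{\pm(G_j-z):(i-1)m<j\le im\},\qquad i=1,\dots,n,
\]
are independent, and they lie in $P-P$. Let $B$ be the Euclidean unit ball and
put
\[
 V_i=V(A_1,\dots,A_i,B,\dots,B).
\]
Then $V_0=\vol(B)$, and $V_n\le\vol(P-P)$ by monotonicity.

Fix $A_1,\dots,A_{i-1}$ with $V_{i-1}>0$, and apply \eqref{eq:mixed} to the
$i$th argument. Since $h_B=1$ on the sphere, $\mu$ has total mass $V_{i-1}$. So
\[
 \frac{V_i}{V_{i-1}}=\int h_{A_i}\,d\nu ,
\]
where $\nu=\mu/V_{i-1}$ is a probability measure that does not depend on $A_i$.
For each unit vector $\theta$, the variable
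$h_{A_i}(\theta)=\max_j|\langle G_j,\theta\rangle-\langle z,\theta\rangle|$ is
of the form in Lemma~\ref{lem:max}. Taking the expectation over $A_i$ only,
Jensen's inequality gives
\[
 \E\Big(\frac{V_i}{V_{i-1}}\Big)^{-1/2}
 \le\int\E\,h_{A_i}(\theta)^{-1/2}\,d\nu(\theta)\le2H^{-1/4}.
\]
In particular $V_i>0$ almost surely. By induction,
$\E(V_n/V_0)^{-1/2}\le(2H^{-1/4})^n$. By Markov's inequality,
$(V_n/V_0)^{-1/2}<(4H^{-1/4})^n$ with probability at least $1-2^{-n}$. On this
event,
\[
 \vol(P-P)^{1/n}\ge V_n^{1/n}>\frac{\sqrt H}{16}\vol(B)^{1/n}
 \ge\frac18\sqrt{\frac Hn},
\]
because $B$ contains a cube of side $2/\sqrt n$.

It remains to note that $\vol(P-P)\le4^n\vol(P)$. This is the easy form of the
Rogers--Shephard inequality \cite{RS}, and we recall its proof. If $x=(a-b)/2$
with $a,b\in P$, then $P\cap(P+x)$ contains $(P+a)/2=(P+b)/2+x$. Therefore
\[
 \vol(P)^2=\int_{\R^n}\vol\big(P\cap(P+x)\big)\,dx
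 \ge2^{-n}\vol(P-P)\cdot2^{-n}\vol(P).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:mom}
With probability greater than $1-2^{-n}$, we have
$\frac1{\vol(P)}\int_P|x|^2\,dx\le32H$.
\end{lemma}

\begin{proof}
Let $d\lambda$ be the uniform probability measure on the simplex
$\{\lambda\in[0,1]^{n+1}:\sum_i\lambda_i=1\}$. For each choice
$S=\{v_0,\dots,v_n\}$ of $n+1$ entries from the list of at most $2N$ vectors
that defines $P$, put
\[
 q_S=\int\Big|\sum_i\lambda_iv_i\Big|^2\,d\lambda .
\]
If $\conv S$ is an $n$-simplex, then $q_S$ is the mean of $|x|^2$ over it.
Every polytope can be dissected into simplices spanned by its vertices: fix a
vertex, dissect by induction the facets that miss it, and take cones. So the
mean of $|x|^2$ over $P$ is at most $\max_Sq_S$.

For fixed $S$ and $\lambda$, the vector
$Z_\lambda=|\lambda|^{-1}\sum_i\lambda_iv_i$ is centered Gaussian with
covariance $\sigma^2I$, where $\sigma\le1$. (If $S$ contains both $G_j$ and
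$-G_j$, the cancellation only lowers the variance.) Hence
$\E e^{|Z_\lambda|^2/4}=(1-\sigma^2/2)^{-n/2}\le2^{n/2}$. Also, the set
$\{\lambda_i\ge t\}$ has measure $(1-t)^n$, so
\[
 \int|\lambda|^2\,d\lambda=(n+1)\int_0^12t(1-t)^n\,dt=\frac2{n+2}.
\]
Thus $d\rho=\frac{n+2}2|\lambda|^2\,d\lambda$ is a probability measure, and
$\frac{n+2}2\,q_S=\int|Z_\lambda|^2\,d\rho$. Jensen's inequality gives
\[
 \E e^{(n+2)q_S/8}\le\int\E e^{|Z_\lambda|^2/4}\,d\rho\le2^{n/2}.
\]
The number of choices of $S$ is at most
$\binom{2N}{n+1}\le\big(\frac{2eN}{n+1}\big)^{n+1}\le(2e^{H+1})^{n+1}$. By
Markov's inequality and a union bound,
\[
 \Prob\big(\max_Sq_S>32H\big)
 \le(2e^{H+1})^{n+1}\,2^{n/2}\,e^{-4H(n+2)}
 \le\big(2^{3/2}e^{1-3H}\big)^{n+1}<2^{-n},
\]
since $H\ge1$ and $2^{3/2}e^{-2}<1/2$.
\end{proof}

\begin{proof}[Proof of the Theorem]
With probability greater than $1-4\cdot2^{-n}$, the conclusions of
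Lemmas~\ref{lem:vol} and~\ref{lem:mom} hold for both $P=\mathcal K$ and
$P=\mathcal T$. Taking $U$ to be the identity in \eqref{eq:def} then gives
\[
 L_P^2\le\frac{32H}{n\vol(P)^{2/n}}<32^3<182^2.\qedhere
\]
\end{proof}

\paragraph{Remark.}
When $m=1$ and $z=0$, the sets $A_i$ are the segments $[-G_i,G_i]$, and
$V_i/V_{i-1}$ is proportional to the distance from $G_i$ to the span of
$G_1,\dots,G_{i-1}$. The induction in Lemma~\ref{lem:vol} is then the
base-times-height formula for a determinant, which \cite{KK} uses for $N<2n$.
Mixed volumes allow each vector in that formula to be replaced by a block of $m$
vectors. Each block gains a factor of order $\sqrt H$, which is why one argument
covers all $N\ge n$.

\end{document}
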